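# Non-holomorphic special Lagrangians in compact hyperkähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hattori constructed compact special Lagrangians, in certain non-compact toric hyperkähler manifolds, that no hyperkähler rotation makes holomorphic. We show that they also exist in compact manifolds of holonomy $Sp(n)$, $n\ge2$, in every deformation type with $b_2\ge7$. For each known deformation type they exist for an open dense set of metrics. We determine their smallest possible Betti numbers and give examples with arbitrarily large odd first Betti number.

## 1. Introduction

Throughout, $n\ge2$, $M$ is a compact simply connected $4n$-manifold, and a hyperkähler metric $g$ on $M$ has holonomy exactly $Sp(n)$. A *triple* $(\omega_1,\omega_2,\omega_3)$ consists of the Kähler forms of parallel complex structures with $I_1I_2=I_3$. The deformation type of $g$ is that of the irreducible holomorphic symplectic (IHS) manifold $(M,I_1)$. Submanifolds of $M$ are smooth, compact, connected and embedded.

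Put $\Omega=(\omega_2+i\omega_3)^n/n!$. On an $\omega_1$-Lagrangian $L$ we have $\Omega|_L=\pm e^{i\Theta}\mathrm{vol}_L$, where $\Theta$ is the *phase*. We call $L$ *special Lagrangian* for $g$ if, for some triple, it is $\omega_1$-Lagrangian with constant phase. Rotating $\omega_2+i\omega_3$ then makes the phase zero. We call $L$ *non-holomorphic* if it is not a complex submanifold for any parallel complex structure of $g$.

### Previous results

Every holomorphic Lagrangian is special Lagrangian. Hattori [Ha, Theorem 1.1] constructed non-holomorphic special Lagrangians diffeomorphic to $2n(\mathbb P^1)^n\#(S^1\times S^{2n-1})$ in specially chosen products of ALE spaces. He also gave further examples in toric hyperkähler 8-manifolds. All these ambient spaces are non-compact.

Engel and Mauri [EM, Proposition 2.3] recently gave a cohomological criterion for a special Lagrangian to be holomorphic. They still cite [Ha] for the fact that holomorphicity can fail. I know of no earlier example in a compact manifold of holonomy $Sp(n)$.

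### New results

**Theorem A.** *Every deformation type of IHS manifolds of complex dimension $2n\ge4$ with $b_2\ge7$ has a hyperkähler metric containing a non-holomorphic special Lagrangian. It can be taken to be a $T^{2n-1}$-bundle over a circle.*

The known types $K3^{[n]}$, $\mathrm{Kum}_n$, OG6 and OG10 all have $b_2\ge7$. For them the phenomenon is generic.

**Theorem B.** *Let $\mathcal H$ be the space of hyperkähler metrics on $M$ of one of the known types, with the $C^\infty$ topology. There is a projective manifold $Z$ with the following properties.*

1. *Every metric in an open dense subset of $\mathcal H$ contains a non-holomorphic special Lagrangian diffeomorphic to $Z$.*
2. *Every metric in a dense $G_\delta$ subset contains infinitely many of them, in distinct homology classes.*

*For type $K3^{[n]}$ one may take $Z=\mathbb P^k\times\mathbb P^{n-k}$, for any $0<k<n$. The case $k=1$ is optimal: every non-holomorphic special Lagrangian $L$ satisfies $b_j(L)\ge b_j(\mathbb P^1\times\mathbb P^{n-1})$ for all $j$.*

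The examples in Hattori's main theorem have $b_1=1$, so they are not even topologically Kähler. This also happens in the compact case, with unbounded topology.

**Theorem C.** *Put $d=2^nn!$ for type $K3^{[n]}$ and $d=(n+1)!$ for type $\mathrm{Kum}_n$. For every $k\ge1$, there is a non-empty open set of metrics of that type containing a special Lagrangian diffeomorphic to*
$$2k\,T^{2n}\ \#\ (k^2d-2k+1)(S^1\times S^{2n-1}).$$
*Its first Betti number is odd. Along a path of metrics with a smooth hyperkähler limit, these submanifolds converge as currents to a union of $2k$ holomorphic Lagrangian tori, $k$ for $I_2$ and $k$ for $\cos(\pi/n)I_2+\sin(\pi/n)I_3$.*

Unlike in [Ha], the ambient metric varies in this last degeneration.

Two inputs are recent preprints. Theorem A uses the hyperkähler SYZ theorem [EM, OA], only to know that the deformation type contains a Lagrangian fibration. For the known types this is classical. Theorem C uses Joyce's gluing theorem with the explicit parameter range given by Imagi [Im]. Theorem B uses neither.

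## 2. Preliminaries

Let $q$ be the Beauville–Bogomolov form, of signature $(3,b_2-3)$. Let $W_g\subset H^2(M,\mathbb R)$ be the positive 3-space spanned by the classes of a triple. Write
$$r(L)=\operatorname{rank}\big(H^2(M,\mathbb R)\to H^2(L,\mathbb R)\big).$$
The local Torelli theorem [Be] and Yau's theorem, with smooth dependence on parameters, give the following standard fact.

**(T)** If $a_1,a_2,a_3$ are pairwise orthogonal classes of equal square, close to the classes of a triple, then they are the classes of a nearby triple. It can be chosen to depend smoothly on the $a_i$.

The first lemma is McLean's deformation theorem in the form due to Marshall; see [Jo, §2.4].

**Lemma 1.** *Let $L$ be special Lagrangian for a triple defined near $L$, of any holonomy. Suppose triples $\omega^j$ converge smoothly to it and $[\omega_1^j|_L]=0$. For large $j$ there are special Lagrangians $L_j$ for $\omega^j$, of phase $\theta_j=\arg\int_L\Omega^j$, converging to $L$ in $C^2$.*

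*Proof.* For small normal fields $v\in C^{2,\alpha}$ put
$$\Phi_j(v)=\big(\exp_v^*\omega^j_1,\ \exp_v^*\operatorname{Im}(e^{-i\theta_j}\Omega^j)\big).$$
This takes values in pairs of exact $C^{1,\alpha}$ forms. The maps $\Phi_j$ converge in $C^1$ to a map vanishing at $0$, with derivative $v\mapsto(d\beta,\pm d{*}\beta)$, where $\beta=\iota_v\omega_1$. By Hodge theory this derivative is onto with finite-dimensional kernel. The implicit function theorem gives zeros $v_j\to0$, and they are smooth by elliptic regularity. ∎

The equivalence of (a) and (c) below is essentially [EM, Proposition 2.3].

**Lemma 2.** *Let $L$ be special Lagrangian, put $a=[(\omega_2+i\omega_3)|_L]$, and fix $0<k<n$. The following are equivalent:*

- *(a) $L$ is holomorphic Lagrangian for some parallel complex structure;*
- *(b) $L$ is complex for some parallel complex structure;*
- *(c) $W_g\to H^2(L,\mathbb R)$ has rank one;*
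- *(d) $a^k$ and $\bar a^k$ are linearly dependent.*

*In particular, a non-holomorphic $L$ has $b_{2k}(L)\ge2$ for $0<k<n$.*

*Proof.* Normalise the phase to zero, so that $\int_La^n=n!\operatorname{Vol}(L)$. The implications (a)⇒(b) and (a)⇒(c)⇒(d) are clear.

If $L$ is $J$-complex, then $\omega_1(v,Jv)=0$ on $TL$, so $J$ anticommutes with $I_1$. The Kähler form $\omega_1(J\cdot,\cdot)$ of $I_1J$ then also vanishes on $L$. This proves (b)⇒(a).

For (d)⇒(a), let $A,B$ be the skew endomorphisms of $T_xL$ representing $\omega_2,\omega_3$. Then $I_2v=Av-I_1Bv$, and $I_2^2=-1$ gives $AB=BA$ and $A^2+B^2=-1$. So in a suitable orthonormal coframe
$$\psi:=(\omega_2+i\omega_3)|_{T_xL}=\sum_{j=1}^ne^{i\varphi_j}e^{2j-1}\wedge e^{2j},$$
and
$$\psi^{n-k}\bar\psi^k=k!(n-k)!\sum_{|S|=k}e^{-2i\sum_{j\in S}\varphi_j}\,\mathrm{vol}_L.$$
If $\bar a^k=ca^k$, then $|c|=1$, and this form has integral $c\,n!\operatorname{Vol}(L)$. Equality in the triangle inequality forces every exponential in the sum to equal $c$ at every point.

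Since $0<k<n$, it follows that $e^{2i\varphi_j}$ is independent of $j$. It is a continuous function with constant $k$-th power, hence a constant $e^{2i\varphi}$. Thus $\omega_1$ and $\operatorname{Im}(e^{-i\varphi}(\omega_2+i\omega_3))$ both vanish on $L$, which is (a). ∎

This proves the Betti number bound in Theorem B.

**Lemma 3.** *Let $L$ be a non-holomorphic special Lagrangian for $g$ with $r(L)=2$. Every hyperkähler metric close enough to $g$ has a non-holomorphic special Lagrangian $C^2$-close to $L$.*

*Proof.* Let $g_j\to g$. After passing to a subsequence, triples for $g_j$ converge smoothly to a triple for $g$, because they are parallel and of fixed norm.

By Lemma 2, $W_g$ maps onto the two-dimensional image of $H^2(M)$ in $H^2(L)$, with kernel $\mathbb R[\omega_1]$. So $W_{g_j}$ also maps onto this image, with kernels converging to $\mathbb R[\omega_1]$. Rotate the triples so that they converge to the triple of $L$ and $[\omega_1^j|_L]=0$. Now apply Lemmas 1 and 2. ∎

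## 3. Special Lagrangians over closed geodesics

Let $\pi:X\to B$ be a Lagrangian fibration of a projective IHS manifold, with symplectic form $\sigma$. Let $B^0$ be the set of smooth points of $B$ over which $\pi$ is a submersion. The real symplectic form $\operatorname{Im}\sigma$ makes $T_b^*B^0$ act on $\pi^{-1}(b)$ by Hamiltonian flows. The stabilisers form the period lattice $\Lambda\subset T^*B^0$, whose local sections are closed 1-forms.

A *closed rational geodesic* is an embedded circle $\gamma\subset B^0$ whose conormal bundle $N^*\gamma$ is spanned by a local subsystem $\Lambda'\subset\Lambda|_\gamma$. We take $\Lambda'$ saturated. Conormal torus bundles are familiar from semi-flat mirror symmetry; compare also [CL] for K3-fibred threefolds.

**Proposition 4.** *If $B^0$ contains a closed rational geodesic, then some hyperkähler metric on $X$ contains a non-holomorphic special Lagrangian diffeomorphic to $N^*\gamma/\Lambda'$.*

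*Proof.* **The limit metric.** Let $U$ be a thin tubular neighbourhood of $\gamma$. Since $U$ retracts to a circle, there is a Lagrangian section over it, and $(\pi^{-1}U,\operatorname{Im}\sigma)\cong T^*U/\Lambda$ [Du].

Let $f$ be the pullback of an ample class on $B$, and let $h$ be ample on $X$. Let $\omega_2$ be the Ricci-flat Kähler form in the class $f+\varepsilon^2h$. Since $q(f)=0$, it is completed to a triple by $\omega_3+i\omega_1=c_\varepsilon\varepsilon\sigma$, where $c_\varepsilon\to c>0$. Define
$$P_\varepsilon:T^*U\to\pi^{-1}U,\qquad \xi\mapsto\xi/\varepsilon \bmod\Lambda .$$

We use the theorem of Gross, Tosatti and Zhang [GTZ, §4, Lemma 4.7]. The metrics pulled back by $P_\varepsilon$ converge in $C^\infty_{\rm loc}$ to a semi-flat metric $g_0$. This metric is invariant under translation by local flat sections of $\Lambda\otimes\mathbb R$, and their graphs are orthogonal to the fibres.

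In [GTZ] the stretching is centred at a local holomorphic section. Changing the section composes the stretching with a translation by $\varepsilon$ times a fixed 1-form, so the limit is unaffected. Also $P_\varepsilon^*(\varepsilon\sigma)$ converges to the canonical holomorphic symplectic form. Hence the triples converge to a triple for $g_0$, for which the fibres are $I_2$-holomorphic Lagrangian and have phase zero.

**The limit Lagrangian.** Put $\tilde L=N^*\gamma$. Its tangent space at a point is $\Pi\oplus\mathbb Rv$, where $\Pi$ is a hyperplane in the fibre and $v$ is horizontal. Since $v$ is orthogonal to the fibre, $v=I_1\nu$ with $\nu$ vertical. Since $\tilde L$ is Lagrangian, $\nu\perp\Pi$. Therefore $\tilde L$ has constant phase $\pi/2$ for the limit triple.

The restrictions of $\omega_2$ and $\omega_3$ to this tangent space are linearly independent. Indeed $\omega_3|_\Pi=0$, while $\omega_2|_\Pi\ne0$ because $n\ge2$. Moreover $\omega_3$ does not vanish on the whole tangent space, because the phase is $\pi/2$.

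**Perturbation.** Write a local basis of $\Lambda'$, extended to $U$, as $dx_1,\dots,dx_{2n-1}$ with $x_i|_\gamma=0$. Let $s:U\to\gamma=\mathbb R/\mathbb Z$ be a retraction. Then $(s,x)$ are local coordinates, and $x$ has linear monodromy. Let $(p_s,p)$ be the dual coordinates, so that $(s,p)$ are coordinates on $\tilde L$. A small function $u$ on $\tilde L$ defines a Lagrangian
$$\tilde L_u=\{p_s=\partial_su,\ x=-\partial_pu\}.$$
If $u$ is $\varepsilon\Lambda'$-periodic, $P_\varepsilon$ induces an $\omega_1$-Lagrangian immersion of $\tilde L_u/\varepsilon\Lambda'$ in $X$. All Hölder norms below are taken on $\tilde L$.

The phase of $\tilde L_u$ has the form $F_\varepsilon(s,p,Du,D^2u)$. Here $F_\varepsilon\to F_0$ smoothly, and by periodicity the convergence is uniform in $p$. The linearisation of $F_0$ at $u=0$ is $c'\Delta$, where $c'\neq0$ is constant and $\Delta$ is the Laplacian of $g_0|_{\tilde L}$. So the phase equals
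$$\pi/2+c'\Delta u+E_\varepsilon(u).$$
There are $\delta_\varepsilon\to0$ such that $\|E_\varepsilon(0)\|_{C^{0,\alpha}}\le\delta_\varepsilon$ and $E_\varepsilon:C^{2,\alpha}\to C^{0,\alpha}$ has Lipschitz constant at most $C(\delta_\varepsilon+\rho)$ on the ball of small radius $\rho$.

For $\varepsilon\Lambda'$-periodic $u$ of mean zero we have
$$\|u\|_{C^{2,\alpha}}\le C\|\Delta u\|_{C^{0,\alpha}},$$
uniformly for small $\varepsilon$. Otherwise the Schauder estimates give $\varepsilon_j\to0$ and such functions $u_j$, bounded in $C^{2,\alpha}$, with $\sup|u_j|=1$ and $\Delta u_j\to0$. A subsequence converges uniformly to a harmonic function of $s$ alone. By the maximum principle it is constant, contradicting the two normalisations.

The contraction principle now solves $c'\Delta u+E_\varepsilon(u)=\operatorname{mean}E_\varepsilon(u)$ with $\|u\|_{C^{2,\alpha}}\le C\delta_\varepsilon$. The solution is smooth and has constant phase.

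**Embeddedness.** Suppose two points of $\tilde L_u$ have the same image in $X$. They have the same $(s,x)$ and differ by $\varepsilon(\lambda'+j\lambda_0)$, where $\lambda'\in\Lambda'$ and $\lambda_0$ generates $\Lambda/\Lambda'$. Since $\lambda_0(\partial_s)\ne0$, their $p_s$-coordinates differ by at least $C^{-1}|j|\varepsilon$. But $\partial_su(s,\cdot)$ is $\varepsilon\Lambda'$-periodic with Lipschitz constant $o(1)$, so its oscillation is $o(\varepsilon)$. Hence $j=0$, and the immersion is an embedding.

For small $\varepsilon$, the restrictions of $\omega_2$ and $\omega_3$ remain linearly independent. So the submanifold is not holomorphic Lagrangian, and Lemma 2 shows that it is non-holomorphic. ∎

## 4. Proof of Theorem A

We use two results.

- **(SYZ)** Every IHS manifold with $b_2\ge5$ deforms to one with a Lagrangian fibration over a projective base [EM, Theorem 1.2 and proof of Corollary 1.3]; see also [OA].
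- **(M)** Let $f$ be the pullback of a very ample class on that base. The sections of the corresponding line bundle, and with them the Lagrangian fibration, extend over all small deformations on which $f$ remains of type $(1,1)$ [M1].

By Proposition 4, it suffices to find a projective Lagrangian fibration of the given type with a closed rational geodesic.

### Step 1. A maximal degeneration of Lagrangian fibrations

Compare [So, §4] for the version without a fibration. By (SYZ) and (M), start with a projective fibred $X$, with ample class $h$. Embed it in a product of two projective spaces by multiples of $h$ and $f$. By (M), a component of the Hilbert scheme gives an algebraic family containing all small deformations of $(X,f,h)$. Over a Zariski open set, the Stein factorisation of the second projection is a family of Lagrangian fibrations.

The period map goes to an arithmetic quotient of the period domain of $\langle f,h\rangle^\perp$, a lattice of signature $(2,b_2-4)$. It is dominant, and it is algebraic by Borel's theorem. The lattice has rank at least five, so by Meyer's theorem it has an isotropic vector. Hence the Baily–Borel compactification has a zero-dimensional cusp.

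Take a curve through this cusp whose generic point is in the image of the period map. Lift it to the parameter space and apply semistable reduction. We obtain a projective family $\mathcal X$ over an algebraic curve, semistable at a point with local parameter $t$, with two properties:

- for small $t\ne0$ there are Lagrangian fibrations $\pi_t:X_t\to B_t$, induced by a rational map $\mathcal X\dashrightarrow\mathcal B$ over the curve;
- the logarithm $N$ of the monodromy on $H^2$ satisfies $N^2\neq0$, because the cusp is zero-dimensional.

### Step 2. A toric chart

We use the standard theory of limit mixed Hodge structures [PS, Chapters 11–12]. Let $\sigma_t$ be a local generator of the line bundle of relative logarithmic 2-forms. Since $N^2\neq0$, the nilpotent orbit theorem gives $q(\sigma_t,\bar\sigma_t)\asymp|\log|t||^2$. The Fujiki relation then gives
$$\int_{X_t}\sigma_t^n\wedge\bar\sigma_t^n\asymp|\log|t||^{2n}.$$

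A chart in which $x_0\cdots x_k=t$ contributes $O(|\log|t||^k)$ to this integral. If $k=2n$ and the logarithmic form $\sigma^n$ vanishes at the origin, it contributes only $O(|\log|t||^{2n-1})$. So there is a point $o$, with algebraic local coordinates satisfying $x_0\cdots x_{2n}=t$, near which
$$\sigma_t=\sum_{1\le i<j\le2n}c_{ij}(x)\,d\log x_i\wedge d\log x_j$$
with $(c_{ij}(0))$ non-degenerate.

Let $D_t\simeq T^{2n}$ be the intersection of $X_t$ with a small polydisc about $o$. The restriction $H^2(X_t,\mathbb Q)\to H^2(D_t,\mathbb Q)$ is a morphism from the limit mixed Hodge structure to that of the Milnor fibre. The target is pure of type $(2,2)$, while $\dim F^2H^2_{\lim}=1$. So the map has rank at most one.

Let $K\subset H^2(X_t,\mathbb R)$ be its kernel, a rational subspace. It contains an ample class, because line bundles on $\mathcal X$ are trivial on the polydisc. The periods of $\sigma_t$ on $D_t$ tend to $(2\pi i)^2c_{ij}(0)$, and they lie on one real line in $\mathbb C$. After multiplying $\sigma_t$ by scalars with a non-zero limit, we may therefore assume
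$$[\operatorname{Im}\sigma_t]\in K,\qquad c_{ij}(0)\in\mathbb R .$$

### Step 3. A monomial model of the fibration

Choose $a_0,\dots,a_{2n}>0$, linearly independent over $\mathbb Q$, with sum $1$. For real $t>0$ put
$$\mathbb T=\{u\in(\mathbb C^*)^{2n+1}:u_0\cdots u_{2n}=1\},\qquad \phi_t(u)=(t^{a_i}u_i)_i .$$
For small $t$, the map $\phi_t$ embeds any given compact subset of $\mathbb T$ in $D_t$. Limits below are taken as $t\to0$, smoothly on compact subsets. We have
$$\phi_t^*\sigma_t\to\sum c_{ij}(0)\,d\log u_i\wedge d\log u_j.$$

Let $\nu$ be the monomial valuation at $o$ with $\nu(x_i)=a_i$. Every non-zero rational function $w$ has a unique leading monomial, so $t^{-\nu(w)}\phi_t^*w$ converges to a non-zero multiple of a character of $\mathbb T$. In particular, for small $t$ the image of a compact set avoids any given proper subvariety of $\mathcal X$.

The value group of $\mathbb C(\mathcal X)$ has rank $2n+1$, and this field has transcendence degree $n$ over $\mathbb C(\mathcal B)$. Hence the value group of $\mathbb C(\mathcal B)$ has rank at least $n+1$. Choose $w_1,\dots,w_n\in\mathbb C(\mathcal B)$, with leading coefficients $1$, such that $1,\nu(w_1),\dots,\nu(w_n)$ are independent over $\mathbb Q$. Put $y_i=t^{-\nu(w_i)}w_i$. Then $y\circ\pi_t\circ\phi_t$ converges to a surjective homomorphism $\chi:\mathbb T\to(\mathbb C^*)^n$.

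The functions $t,w_1,\dots,w_n$ are algebraically independent. So a Zariski open subset of $\mathcal B$, over which the fibration is smooth, is finite étale over the complement of a hypersurface $Q(t,w)=0$. The polynomial $Q$ also has a unique leading monomial. Hence, for small $t$, the map $y$ is a covering from an open subset of $B_t^0$ onto the polyannulus $\{\frac12<|y_i|<2\}$.

Let $U_t$ be the component containing $\pi_t\phi_t(1)$. Its degree is bounded independently of $t$, and hence so is its diameter in the logarithmic metric. Lifting paths of bounded length to $\mathbb T$ shows that $U_t\subset\pi_t\phi_t(C)$ for a fixed compact set $C\subset\mathbb T$.

### Step 4. Global action functions

Identify $T_b^*U_t$ with $\mathbb C^n$ by $\zeta\mapsto\operatorname{Im}\sum\zeta_i\,d\log y_i$. In the chart $\phi_t$, the corresponding Hamiltonian flows converge to translation by a homomorphism $e:\mathbb C^n\to\mathbb T$. By non-degeneracy, and because the flows preserve $y$, the image of $e$ is the identity component of $\ker\chi$. Thus $\ker e$ is a lattice of rank $n$. It spans $i\mathbb R^n$, because the $c_{ij}(0)$ are real.

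Let $\zeta\in\ker e$. The time-$\zeta$ flow takes each $u\in C$ to a nearby point on the same local fibre. By the inverse function theorem there is a unique $\zeta'$ near $\zeta$ whose flow fixes $u$. Since $\phi_t$ is injective, $\zeta'$ is the unique element of $\Lambda_b$ near $\zeta$, where $b=\pi_t\phi_t(u)$.

A basis of $\ker e$ therefore gives single-valued sections $\lambda_1,\dots,\lambda_n$ of $\Lambda$ on $U_t$. They satisfy, uniformly on $U_t$,
$$\lambda_k=\sum_i m_{ki}\,d\log|y_i|+o(1),\qquad (m_{ki})\in GL_n(\mathbb R).\tag{1}$$
Let $V\subset\Lambda_{\mathbb Q}$ be their span. For small $t$ the following hold.

**(i) Each $\lambda_k$ is exact, say $\lambda_k=dH_k$.** Take loops generating the fundamental group of the compact torus in $\mathbb T$. Their images span $H_1(U_t,\mathbb Q)$. The period of $\lambda_k$ on such an image is, up to sign, the integral of $\operatorname{Im}\sigma_t$ over the 2-torus swept out by the flow of $\lambda_k$. This torus lies in $D_t$, so the integral is zero.

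**(ii) The map $(H_1,\dots,H_n)$ has compact regular level sets for a non-empty open set of values.** By (1) and the diameter bound, it is $C^1$-close to $m\log|y|$ plus a constant.

**(iii) The monodromy is trivial on $V$ and on $\Lambda_{\mathbb Q}/V$.** An ample class in $K$ defines a flat non-degenerate skew form on $\Lambda_b=H_1(\pi_t^{-1}(b),\mathbb Z)$. The 2-torus generated by $\lambda_k$ and $\lambda_l$ lies in $D_t$, so $V$ is Lagrangian for this form. Hence $\Lambda_{\mathbb Q}/V\cong V^*$.

### Step 5. Closing a geodesic

Fix a small $t$. Perturb the class of $\sigma_t$ within the period domain of $f^\perp$, so that $[\operatorname{Im}\sigma]$ is a rational class in $K$ and $[\operatorname{Re}\sigma]$ is a real multiple of a rational class. The resulting manifold has a positive rational $(1,1)$-class, so it is projective [Hu].

By (M) it has a Lagrangian fibration. Over a slightly smaller region $U\subset U_t$, this fibration is smoothly identified with the old one. The sections $\lambda_k$ persist. Property (i) persists because $[\operatorname{Im}\sigma]\in K$. Property (ii) is open, and (iii) is topological.

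On the universal cover of $U$, extend the $\lambda_k$ to a basis $dH_1,\dots,dH_{2n}$ of $\Lambda_{\mathbb Q}$. Deck transformations act affinely on $(H_1,\dots,H_{2n})$, with rational linear parts. Their translation parts define a class in $H^1(U,\Lambda^*\otimes\mathbb R)$.

A 1-cycle with coefficients in $\Lambda$ sweeps out cylinders in the total space. These close up to a 2-cycle after adding 2-chains in fibres. The value of our class on the 1-cycle is, up to sign, the integral of $\operatorname{Im}\sigma$ over this 2-cycle, and so is rational. After adding constants to the $H_k$, all translation parts are therefore rational.

By (ii), choose a compact connected component $Y$ of a level set of $(H_1,\dots,H_n)$ with rational value. By (iii), the forms $dH_{n+1},\dots,dH_{2n}$ give a closed coframe on $Y$ with rational periods. Thus $Y$ is the quotient of $\mathbb R^n$ by a lattice contained in $\mathbb Q^n$.

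A line in the $H_{2n}$-direction closes up to an embedded circle in $Y$. Its conormal bundle is spanned by $dH_1,\dots,dH_{2n-1}$, so it is a closed rational geodesic. Proposition 4 now proves Theorem A. ∎

## 5. Proof of Theorem B

We prove a more general statement. The use of ergodic theory on period spaces follows an idea of Verbitsky [V2].

**Proposition 5.** *Suppose an IHS manifold $X_0$ with $b=b_2\ge6$ contains a holomorphic Lagrangian $Z$ with $r(Z)=2$. Let $\mathcal H$ be the space of hyperkähler metrics on $M$ of the type of $X_0$. Let $\mathcal H_R$ consist of those containing a non-holomorphic special Lagrangian $L$, diffeomorphic to $Z$, with*
$$r(L)=2,\qquad \operatorname{Vol}(L)>R\operatorname{Vol}(M)^{1/2}.$$
*Then each $\mathcal H_R$ is open, and $\bigcap_{R\in\mathbb N}\mathcal H_R$ is dense.*

Homologous calibrated submanifolds have equal volume. So the proposition gives both assertions of Theorem B once a suitable $Z$ is found.

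We use the following facts.

- Two marked IHS manifolds in one component of the marked moduli space, with the same period and trivial Picard group, are isomorphic as marked manifolds. The stabiliser of the component has finite index in the orthogonal group of the lattice [V1; BL, Theorem 8.2].
- A $(1,1)$-class in the positive cone is Kähler if it is positive on all rational curves [Bo].
- If $\Gamma$ is a lattice in a connected simple Lie group $G$ with finite centre, then every non-compact closed subgroup acts ergodically on $\Gamma\backslash G$ [Mo].

Fix the component containing $X_0$ with its identity marking. Put $G=SO^0(H^2(X_0,\mathbb R),q)$, and let $\Gamma\subset G$ be the lattice of integral isometries preserving the component. Let $\mathrm{Gr}^+$ be the space of positive 3-spaces.

**Lemma 6.** *Almost every non-zero isotropic vector $\eta$ has the following property. Let $P\perp\eta$ be a positive plane, and let $a\in P^\perp$ satisfy $q(a)>0$ and $q(a,\eta)>0$. Then for every $s_0\geq0$ the $\Gamma$-translates of the spaces*
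$$W_s=P\oplus\mathbb R(a+s\eta),\qquad s\ge s_0,$$
*are dense in $\mathrm{Gr}^+$.*

*Proof.* Fix isotropic vectors $v_\pm$ with $q(v_+,v_-)=1$. Let $d_t\in G$ multiply $v_\pm$ by $e^{\pm t}$ and fix their orthogonal complement. Let $D$ be the set of $x\in G$ such that $\{\Gamma xd_t:t\ge t_0\}$ is dense for every $t_0$. By ergodicity $D$ has full measure.

If $p\in G$ fixes $v_+$, it preserves the flag $\mathbb Rv_+\subset v_+^\perp$, so $d_{-t}pd_t$ converges in $G$ as $t\to+\infty$. Since $xpd_t=xd_t(d_{-t}pd_t)$, we get $Dp=D$. Thus membership in $D$ depends only on $xv_+$, and $Dv_+$ has full measure in the isotropic cone.

Let $\eta\in Dv_+$. Write $a=c\eta+\eta'$ with $c>0$ and $\eta'$ isotropic. By Witt's theorem there is an isometry $x$ with $xv_+=\eta$ and $xv_-\in\mathbb R\eta'$. We can take $x\in G$, since $O(2,b-4)$ meets every component of $O(3,b-3)$. Then $x\in D$, and $xd_tx^{-1}W_0=W_s$ for $s=c(e^{2t}-1)$. As $G$ acts transitively on $\mathrm{Gr}^+$, the lemma follows. ∎

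*Proof of Proposition 5.* Openness is Lemma 3.

Let $\mathcal U_R\subset\mathrm{Gr}^+$ be the set of spaces $W_g$ of marked hyperkähler manifolds in our component that contain an $L$ as in the definition of $\mathcal H_R$. It is $\Gamma$-invariant, and it is open by (T) and Lemma 3. We first show that it is dense.

**Choice of a complex structure.** Take a triple on $X_0$, with $I_2$ the given complex structure and $q([\omega_i])=1$. Let $K$ now denote the kernel of restriction of $H^2(X_0,\mathbb R)$ to $Z$. It has codimension two and contains $P_0=\langle[\omega_3],[\omega_1]\rangle$. Since $b\ge6$, there is $v\in K$ orthogonal to the triple with $q(v)=-1$. The vector $\eta_0=[\omega_2]+v$ is isotropic and does not lie in $K^\perp$.

Consider the manifold of pairs $(P,\eta)$, where $P\subset K$ is a positive plane and $\eta\in P^\perp\setminus K^\perp$ is isotropic. Its projections to the Grassmannian of planes in $K$ and to the isotropic cone are both submersions. So there is a pair $(P,\eta)$ arbitrarily near $(P_0,\eta_0)$ such that

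- $\eta$ satisfies Lemma 6;
- every rational vector orthogonal to $P$ lies in $K^\perp$.

Let $v'\in K$ be the projection of $v$ to $P^\perp$, and put $a=\eta-v'$. This class is near $[\omega_2]$. By (T) there is a nearby IHS manifold $X'$ with period plane $P$ and Kähler class $a$. Since $P\subset K$, Lemmas 1 and 2 deform $Z$ to a holomorphic Lagrangian $Z'\subset X'$. (This last step is also Voisin's theorem [Vo].)

**A ray of Kähler classes.** The class of a curve in $X'$ is $q$-dual to a rational vector in $P^\perp$, so $v'$ has degree zero on every curve. Hence $a+s\eta$ has the same degrees as $(1+s)a$. It lies in the positive cone, so it is Kähler for all $s\ge0$.

For the corresponding Ricci-flat metric, $\operatorname{Vol}(Z')$ is a constant times $(1+s)^n$. On the other hand $\operatorname{Vol}(X')^{1/2}$ is a constant times $q(a+s\eta)^{n/2}=O(s^{n/2})$. Their ratio exceeds $R$ for large $s$.

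**Destroying holomorphicity.** Fix such an $s$ and a triple with $[\omega_2]=a+s\eta$. As $r(Z')=2$, there is $w\in W_s^\perp$ whose restriction to $Z'$ is independent of $[\omega_2|_{Z'}]$. Keep $[\omega_1]$ and $[\omega_2]$, and replace $[\omega_3]$ by the normalisation of $[\omega_3]+\delta w$.

For small $\delta\ne0$, (T) and Lemma 1 deform $Z'$ to a special Lagrangian, which is non-holomorphic by Lemma 2. So $W_s$ lies in the closure of $\mathcal U_R$ for all large $s$. By Lemma 6, $\mathcal U_R$ is dense.

**From periods to metrics.** Let $g\in\mathcal H$, marked so as to lie in our component. By Baire's theorem there is $W\in\bigcap_R\mathcal U_R$, arbitrarily near $W_g$, such that $W^\perp$ contains no non-zero lattice vector. By (T), $W=W_{g'}$ for a metric $g'$ near $g$.

For each $R$, let $g_R$ be a metric witnessing $W\in\mathcal U_R$. Choose an oriented plane in $W$ orthogonal to no non-zero lattice vector. Both $g'$ and $g_R$ have a parallel complex structure with this period, and by the Torelli theorem these are isomorphic as marked manifolds. The two Kähler classes span the same line in $W$, so the Ricci-flat metrics are homothetic. Thus $g'\in\mathcal H_R$ for every $R$. ∎

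### Holomorphic Lagrangians with $r(Z)=2$

**Type $K3^{[n]}$.** Let $C_1,C_2$ be disjoint smooth rational curves on a K3 surface $S$. Put
$$Z=C_1^{(k)}\times C_2^{(n-k)}\cong\mathbb P^k\times\mathbb P^{n-k}\subset S^{[n]}.$$
It is Lagrangian because $h^{2,0}(Z)=0$. The class on $S^{[n]}$ induced by $[C_i]$ restricts to $-2$ times the hyperplane class of the $i$-th factor. So $r(Z)=2$.

**Type $\mathrm{Kum}_n$.** Let $A=E\times E'$ be a product of elliptic curves. Choose $c_1\ne c_2$ in $E'$ with $nc_1+c_2=0$. Let $Z$ consist of the subschemes with sum zero formed by a degree $n$ divisor on $E\times\{c_1\}$ and a point of $E\times\{c_2\}$.

Then $Z\cong E^{(n)}$ is a $\mathbb P^{n-1}$-bundle over $E$. So $b_2(Z)=2$ and $h^{2,0}(Z)=0$, and $Z$ is Lagrangian. The divisor of non-reduced subschemes restricts to a non-zero effective divisor on $Z$. This divisor misses the curve of translates of a reduced divisor on $E$, so its class is not proportional to a Kähler class. Hence $r(Z)=2$.

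**O'Grady's types.** Let $S$ be a K3 or abelian surface with $NS(S)=\mathbb ZH$ and $H^2=2$, and put $w=(0,H,1)$. We use these facts from [LS, PR].

- The moduli space $M_{2w}$ has singular locus $\operatorname{Sym}^2M_w$, and blowing up this locus gives a symplectic resolution.
- Over the set $\Sigma^0$ of sums of two distinct sheaves, the resolution is a $\mathbb P^1$-bundle.
- For $S$ a K3 surface, the resolution $X$ has type OG10. For $S$ abelian, the resolution $X$ of an Albanese fibre has type OG6.

In both cases $Z\subset X$ will be the $\mathbb P^1$-bundle over an abelian variety $T\subset\Sigma^0$ of dimension $n-1$. Ample classes on $X$ and on $M_{2w}$ restrict to independent $(1,1)$-classes on $Z$, so $r(Z)\ge2$.

*OG10.* Take $T=T_1\times T_2$, where $T_1,T_2$ are distinct smooth fibres of the Lagrangian fibration $M_w\to|H|$. The classes in $H^2(X,\mathbb Q)$ of degree zero on the $\mathbb P^1$-fibres form a hyperplane. Over $\Sigma^0$ they are pulled back from
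$$H^2(\Sigma^0,\mathbb Q)=\{\mathrm{pr}_1^*\beta+\mathrm{pr}_2^*\beta:\ \beta\in H^2(M_w,\mathbb Q)\}.$$
The maps $H^2(M_w)\to H^2(T_i)$ have rank one [M1]. They have the same kernel, because the fibres are isotopic. So $r(Z)=2$. The image of $H^2(X)$ is then spanned by $(1,1)$-classes, which forces $\sigma|_Z=0$.

*OG6.* Let $C\subset S$ be a theta divisor, and choose $x\in S$ with $2x\ne0$. The sums $F_1\oplus F_2$ of degree two line bundles on $C+x$ and $C-x$ form a copy of $S\times S$ in $\Sigma^0$. On it, the determinant component of the Albanese map is constant, and the other component is the sum map, up to sign and translation. Take for $T\cong S$ a fibre of this map.

The threefold $Z$ lies in a fibre of the Lagrangian fibration $X\to|2C|=\mathbb P^3$. Every component of every such fibre is Lagrangian [M2], so $Z$ is Lagrangian. Hence $H^2(X,\mathbb Q)$ restricts into $NS(Z)_{\mathbb Q}$, which has rank two. So $r(Z)=2$.

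This completes the proof of Theorem B. ∎

## 6. Proof of Theorem C

We borrow from [Ha] the idea of joining holomorphic Lagrangians whose complex structures differ by the angle $\pi/n$.

Consider a transverse intersection of phase zero special Lagrangians $L,L'$ in a Calabi–Yau $m$-fold. In unitary coordinates the tangent planes are $\mathbb R^m$ and $\operatorname{diag}(e^{i\varphi_j})\mathbb R^m$, with $0<\varphi_j<\pi$ and $\sum\varphi_j\in\pi\mathbb Z$. The point has *type 1 from $L$ to $L'$* if the sum is $\pi$.

**Gluing theorem** ([Jo, §9.3]; the parameter range is that of [Im, Theorem 1.4], applied to Lawlor necks). *Let $(\omega^s,\Omega^s)$ be a smooth family of Calabi–Yau structures on a compact manifold of complex dimension $m\ge3$. Let $L_1,\dots,L_p$ be phase zero special Lagrangians for $s=0$, with $[\omega^s|_{L_i}]=0$ for all $s$. Suppose their union is connected and its only singularities are double points of type 1. Let $e_i$ be the number of points directed from $L_i$ minus the number directed to $L_i$. Suppose $t>0$ is small, $|s|<t^3$, and*
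$$\int_{L_i}\operatorname{Im}\Omega^s=\pm e_it^m\quad\text{for all }i,$$
*where the sign is a fixed convention. Then there is an embedded special Lagrangian for $(\omega^s,\Omega^s)$ diffeomorphic to the oriented connected sum at all double points. It converges as a current to $\sum L_i$ as $t\to0$.*

**Flat tori in an orbifold.** Put $\tau=e^{i\pi/2n}$ and $A=(\mathbb C/(\mathbb Z+\tau\mathbb Z))^2$. Give $A$ its standard Kähler form $\omega_1$ and the form $\omega_2+i\omega_3=dz_1\wedge dz_2$.

Let $(R,G)$ be either $\mathbb Z^n$ with the group of signed permutations, or the root lattice $A_n$ with the group $S_{n+1}$. Thus $|G|=d$. The flat hyperkähler orbifold $Y=(A\otimes R)/G$ has a symplectic resolution $\rho:X\to Y$. Here $X$ is the Hilbert scheme of $n$ points on the Kummer surface of $A$ in the first case, and the generalised Kummer variety in the second. The map $\rho$ is an isomorphism over the image $Y^0$ of the free locus.

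By [Be], $H^2(X,\mathbb R)$ is the orthogonal sum of $H^2(A,\mathbb R)$ and the span of the exceptional divisors. On the first summand, $q$ is a positive multiple of the intersection form.

Write $A\otimes R=T\oplus\tau T$, where $T=(\mathbb R^2/\mathbb Z^2)\otimes R$. Choose $c_1,\dots,c_k\in T$ in distinct free $G$-orbits. Let $F_j$ and $F_j'$ be the images of $T+\tau c_j$ and $c_j+\tau T$. These are embedded tori in $Y^0$. They are special Lagrangian of phase zero, since $\tau^{2n}=-1$.

The $F_j$ are pairwise disjoint, and so are the $F_j'$. The torus $F_i$ meets $F_j'$ in exactly the $d$ points represented by $gc_j+\tau c_i$, for $g\in G$. At each of them all $2n$ angles equal $\pi/2n$. So each has type 1 from $F_i$ to $F_j'$.

**Passing to the resolution.** Choose an exceptional divisor $E$ with $-E$ relatively ample. The Ricci-flat metrics in the classes $\rho^*[\omega_1]-\varepsilon[E]$ converge in $C^\infty_{\rm loc}(Y^0)$ to the flat metric [To; CT, Theorem 1.6]. After rescaling the holomorphic symplectic form by positive constants tending to $1$, the triples converge too.

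These Kähler classes restrict to zero on all our tori. By Lemma 1, for a fixed small $\varepsilon$ the tori persist as phase zero special Lagrangians in $X$. We keep their names. Their intersection pattern is unchanged, and the angle sums, being multiples of $\pi$, are still $\pi$.

The class of $\omega_2+i\omega_3$ restricts to a real class on $F_j$, and to $e^{i\pi/n}$ times a real class on $F_j'$. By Lemma 2, the tori are holomorphic Lagrangian for the two complex structures in the theorem.

**Gluing.** Write $z_j=x_j+\tau y_j$, and consider the classes in $H^2(X,\mathbb C)$ induced by
$$\sigma_s=(dx_1+\tau e^{is}dy_1)\wedge(dx_2+\tau e^{is}dy_2).$$
They are isotropic and orthogonal to the Kähler class. By (T), positive multiples of them are the classes $[\omega_2^s+i\omega_3^s]$ of a smooth family of triples with $[\omega_1^s]$ constant. Put
$$\Omega^s=e^{-ins}(\omega_2^s+i\omega_3^s)^n/n!.$$
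There is a smooth positive function $V(s)$ such that, for all $j$,
$$\int_{F_j}\Omega^s=V(s)e^{-ins},\qquad\int_{F_j'}\Omega^s=V(s)e^{ins}.$$

The numbers $e_i$ equal $kd$ for the $F_j$ and $-kd$ for the $F_j'$. So all the balancing conditions reduce to the single equation
$$V(s)\sin(ns)=\mp kd\,t^{2n}.$$
It has a solution $s=O(t^{2n})$, and $|s|<t^3$ for small $t$ because $n\ge2$. The gluing theorem gives special Lagrangians $L$ with the stated limit.

Each $L$ is made from $2k$ tori and $k^2d$ necks, so it has the stated diffeomorphism type. Its first Betti number is $4nk+k^2d-2k+1$, which is odd since $d$ is even. In particular $L$ is non-holomorphic.

Finally, $H^2(L)$ is the direct sum of the second cohomology groups of the tori. Exceptional classes vanish on all the tori. The restrictions of a class from $H^2(A)$ are determined by its coefficients of $dx_1\wedge dx_2$ and $dy_1\wedge dy_2$. Hence $r(L)=2$, and Lemma 3 gives an open set of metrics. ∎
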